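# Data-Derived Compression over Arbitrary Alphabets: A Single-Letter Criterion and Optimal Waiting Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of memoryless sources is data-derived weakly compressible (d.w.c.) if it has a universal code, together with stopping rules that announce with any prescribed confidence that the per-symbol redundancy has become small. Santhanam, Anantharam and Szpankowski characterized these classes over countable alphabets, through the asymptotic minimax redundancy of $\ell_1$ neighborhoods.

We characterize them over every measurable alphabet, through the divergence of a single letter. A class is d.w.c. iff it is separable and, for some distribution $q$, the function $p\mapsto D(p\|q)$ is finite and continuous on it. Continuity refers to the Le Cam–Schwartz topology, which is the $\ell_1$ topology when the alphabet is countable. Over uncountable alphabets the $\ell_1$ criterion is false.

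We also determine how well and how quickly redundancy can be certified. For every separable class, the best accuracy certifiable under a source is the jump of $D(\cdot\|q)$ at that source, for one optimal $q$. As the error probability $\eta$ tends to zero, the least expected time to certify accuracy $\delta$ is asymptotic to $\log(1/\eta)/\Gamma$. Here $\Gamma$ is the divergence from the source to the nearest limit point of the class with jump at least $\delta$. One histogram code attains these limits for all sources and all accuracies.

## 1. Introduction and Motivation

Many model classes are too rich for any code to have uniformly vanishing per-symbol redundancy. They may still be weakly compressible (Davisson, 1973), so that the redundancy vanishes for each source at a rate that depends on the source. A user who does not know the source cannot then tell how long to wait.

Santhanam, Anantharam and Szpankowski (2022), henceforth SAS, asked when the data can supply this information. They call a class d.w.c. if a stopping rule can announce, with any desired confidence, that the redundancy is small and will stay small. Their main theorem concerns i.i.d. sources on $\mathbb N$. It says that a class is d.w.c. iff no member is *deceptive*. A member is deceptive if the asymptotic per-symbol minimax redundancy of its $\ell_1$ neighborhoods stays away from zero as they shrink. The proof builds on the treatment of insurability by Santhanam and Anantharam (2015).

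That theorem leaves three matters unresolved. It covers only countable alphabets. Checking its condition requires a minimax coding problem over long strings for each neighborhood. Finally, it does not say how long certification must take, or what can still be certified when deceptive sources are present. The following example shows the kind of answer we obtain.

**Example 1 (Unspent budget).** Fix $B>0$ and consider the distributions on $\mathbb N$ with $E_p\log X\le B$. A source that spends only $b<B$ of this budget is hard to distinguish from sources that spend the remainder on one very large, very rare symbol. We will see that the best per-symbol redundancy certifiable under it is exactly $B-b$.

The sources with $E_p\log X=B$ form a d.w.c. class. For $0<\delta<B$, the least expected time to certify accuracy $\delta$ with error probability $\eta\to0$ is asymptotic to
$$
\frac{\log(1/\eta)}{\min\{D(p\|\nu):E_\nu\log X\le B-\delta\}}.
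$$
These claims are proved in Example 14. ∎

For finite-entropy sources on $\mathbb N$, a theorem of Kieffer (1978) says that weak compressibility is equivalent to the *finiteness* of $D(\cdot\|q)$ on the class, for some $q$. Our main result, Theorem 8, says that data-derived compressibility asks in addition for its *continuity*. Theorem 10 identifies the local redundancy with the size of the discontinuity. Theorem 11 gives the optimal accuracy and waiting time. All three concern memoryless sources, and none makes an entropy or moment assumption.

The closest single-letter result is due to Hosseini and Santhanam (2018). They showed that the asymptotic per-symbol minimax redundancy of a class on $\mathbb N$ equals its tail redundancy. Lemma 17 below is a counterpart for general alphabets, where densities can oscillate as well as have heavy tails. Earlier bounds for general alphabets are due to Haussler and Opper (1997).

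The topology we use comes from Le Cam and Schwartz (1960). Finitely additive limits were used to characterize testability by Larsson, Ruf and Ramdas (2026). Waiting times of the form $\log(1/\eta)$ over a divergence are classical for tests of power one (Robbins and Siegmund, 1974). For general composite hypotheses, see Agrawal and Ramdas (2025), Ram and Ramdas (2026a,b) and Ramdas (2026). Our testing arguments belong to this tradition. In our problem, however, no null hypothesis is given and the code must be optimized too. Theorems 10 and 11 identify both the relevant null and an optimal code.

Section 2 formulates the problem and Section 3 collects standard facts. Section 4 states the results. Section 5 gives examples, including some showing that the topology cannot be simplified. Sections 6–8 contain the main proofs, and two appendices prove supporting facts.

## 2. Formulation of the Problem

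### 2.1 Notations

The alphabet is an arbitrary measurable space $(\mathcal X,\mathcal F)$. A *distribution* is a probability measure on it, and $\mathcal P$ is a nonempty class of distributions. We write $p^n$ for the product measure on $\mathcal X^n$, and also use $p(\cdot)$ and $E_p$ for probabilities and expectations under i.i.d. sampling from $p$.

Logarithms are natural, $D$ is KL divergence, $h$ is binary entropy, and $\|\cdot\|_1$ is the total variation norm. The class $\mathcal P$ is *separable* if it has a countable $\|\cdot\|_1$-dense subset. Inequalities between measures are meant setwise. An empty supremum is $0$ and an empty minimum is $\infty$.

All partitions are finite and measurable. For a partition $\Pi$, let $|\Pi|$ be its number of cells, let $p|_\Pi$ be the vector of cell probabilities, and put $D_\Pi(p\|q):=D(p|_\Pi\,\|\,q|_\Pi)$.

### 2.2 Redundancy

A *code* is a probability measure $Q$ on $\mathcal X^\infty$, with marginal $Q_n$ on the first $n$ letters. Put
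$$
D_n(p\|Q):=D(p^n\|Q_n),\qquad r_n(p,Q):=\sup_{m\ge n}\frac1mD_m(p\|Q).
$$
On a continuous alphabet, $D_n$ is the supremum of the expected excess codelength over finite quantizations. The asymptotic per-symbol redundancy of a class $V$ is
$$
R(V):=\inf_Q\limsup_{n\to\infty}\sup_{p\in V}\frac1nD_n(p\|Q).
$$

### 2.3 Compression in the Data-Derived Sense

The next definition is that of SAS, written with stopping times.

**Definition 2.** The class $\mathcal P$ is *d.w.c.* if there is a code $Q$ with the following property. For all $\delta>0$ and $0<\eta<1$, some stopping time $T\ge1$ satisfies
$$
p(T<\infty)=1\quad\text{and}\quad p\big(r_T(p,Q)>\delta\big)<\eta\qquad\text{for all }p\in\mathcal P.
$$

To treat all accuracies together, we use running upper confidence bounds.

**Definition 3.** Let $0<\eta<1$. A *level-$\eta$ certificate* for $Q$ is a sequence of measurable functions $U_t=U_t(X_1,\dots,X_t)\in[0,\infty]$, $t\ge1$, such that
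$$
p\big(\exists t:\ U_t<r_t(p,Q)\big)\le\eta\qquad\text{for all }p\in\mathcal P.
$$
A *weak* certificate satisfies this with $D_t(p\|Q)/t$ in place of $r_t(p,Q)$. In both cases the *waiting time* for accuracy $\delta$ is $T_\delta:=\inf\{t:U_t<\delta\}$.

Every certificate is a weak certificate. A rule $T$ from Definition 2 gives a certificate, with $U_t=\infty$ for $t<T$ and $U_t=\delta$ for $t\ge T$. Conversely, the time $T_\delta$ of a level-$\eta/2$ certificate meets Definition 2 if it is almost surely finite under every member of $\mathcal P$.

## 3. Background

### 3.1 Divergence

We use convexity, the chain rule, data processing and Pinsker's inequality. We also use the identity $D(p\|q)=\sup_\Pi D_\Pi(p\|q)$ and the joint lower semicontinuity of $D$ on probability vectors; see Gray (2011). A two-cell partition gives
$$
p(A)\log\frac1{q(A)}\le D_{\{A,A^c\}}(p\|q)+\log2. \tag{1}
$$
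If $\hat\theta$ is the empirical distribution of $m$ independent draws from a probability vector $\theta$ on $k$ points, then (Cover and Thomas, 2006, Theorem 11.2.1)
$$
\Pr\big(mD(\hat\theta\|\theta)>z\big)\le(m+1)^ke^{-z}. \tag{2}
$$

### 3.2 Histogram Codes

Define $D(p\|q\mid\Pi):=D(p\|q)-D_\Pi(p\|q)$ if $D(p\|q)<\infty$, and let it be $\infty$ otherwise. For a probability vector $\theta$ on the cells with $q(A)>0$, let $q_\theta:=\sum_A\theta_A\,q(\cdot\mid A)$. When $D(p\|q)<\infty$, the chain rule gives
$$
D(p\|q_\theta)=D(p\|q\mid\Pi)+D(p|_\Pi\,\|\,\theta). \tag{3}
$$
The *histogram code* $Q^{q,\Pi}$ is the mixture of the i.i.d. measures $q_\theta^\infty$, with $\theta$ uniform on the simplex. Histograms relative to a reference distribution were studied by Barron, Györfi and van der Meulen (1992), and codes that mix over partitions by Ryabko (2009).

**Lemma 4.** $D_n(p\|Q^{q,\Pi})\le nD(p\|q\mid\Pi)+|\Pi|\log(n+1)$.

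*Proof.* Let $k$ cells have positive $q$-probability. The mixture gives a string of cells with counts $n_A$ the probability
$$
\binom{n+k-1}{k-1}^{-1}\frac{\prod_An_A!}{n!}\ \ge\ (n+1)^{-k}\prod_A\theta_A^{n_A}\qquad\text{for every }\theta.
$$
Hence $Q^{q,\Pi}_n\ge(n+1)^{-k}q_\theta^n$. If $D(p\|q)<\infty$, take $\theta=p|_\Pi$ and use (3). Otherwise the claim is trivial. ∎

## 4. Characterization of d.w.c. Model Classes

### 4.1 Local Neighborhoods and Limit Points

Identify a distribution $p$ with the array of numbers $p^n(A)$, indexed by $n\ge1$ and measurable $A\subseteq\mathcal X^n$. This array lies in a product of copies of $[0,1]$, which is compact and Hausdorff. The induced topology on distributions is the *Le Cam–Schwartz topology*. Open sets, closures and continuity refer to this product topology unless we say otherwise.

Since $|p^n(A)-\tilde p^n(A)|\le n\|p-\tilde p\|_1$, open sets of distributions are $\ell_1$-open. On a countable alphabet the two topologies agree, by Scheffé's lemma. On any alphabet, $D(\cdot\|q)=\sup_\Pi D_\Pi(\cdot\|q)$ is lower semicontinuous.

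**Definition 5.** Let $\overline{\mathcal P}$ be the closure of $\mathcal P$ in the product space. We call its elements $\nu=(\nu^n(A))$ *limit points*; they include the members of $\mathcal P$. A limit point is *proper* if it is the array of a distribution.

The space $\overline{\mathcal P}$ is compact. Each $\nu^n$ is a finitely additive probability, and
$$
\nu^{m+n}(A\times A')=\nu^m(A)\,\nu^n(A'), \tag{4}
$$
because these are closed conditions. The next lemma is proved in Appendix A.

**Lemma 6.**

(i) Suppose $V\subseteq\mathcal P$ and $\sup_{p\in V}D(p\|q)\le C<\infty$. Then every $\nu$ in the closure of $V$ is proper and satisfies $D(\nu\|q)\le C$.

(ii) If $\mathcal P$ is separable, every family of open subsets of $\overline{\mathcal P}$ has a countable subfamily that covers the same proper points.

### 4.2 Deceptive Points and Continuity

**Definition 7.** The *local redundancy* at $\nu\in\overline{\mathcal P}$ is
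$$
\rho(\nu):=\inf\{R(O\cap\mathcal P):O\text{ open},\ \nu\in O\}.
$$
We call $\nu$ *deceptive* if $\rho(\nu)>0$, and put $K_\delta:=\{\nu\in\overline{\mathcal P}:\rho(\nu)\ge\delta\}$.

For members of a class on $\mathbb N$, this is the notion of deceptiveness in SAS. The set $\{\rho<\delta\}$ is open, so $K_\delta$ is compact. If $R(V)<\infty$, data processing gives $\sup_VD(p\|Q_1)<\infty$ for some code $Q$. By Lemma 6(i), improper points therefore have $\rho=\infty$.

**Theorem 8.** *For a class $\mathcal P$ on any measurable alphabet, the following are equivalent.*

(a) *$\mathcal P$ is d.w.c.*

(b) *$\mathcal P$ is separable and none of its members is deceptive.*

(c) *$\mathcal P$ is separable, and there is a distribution $q$ such that $p\mapsto D(p\|q)$ is finite and continuous on $\mathcal P$.*

If $\mathcal F$ is countably generated, as it is for $\mathbb N$ and $\mathbb R^d$, separability can be omitted from (c). Indeed, finiteness places $\mathcal P$ in the separable space $L^1(q)$. It cannot be omitted from (b), as the class of point masses on $[0,1]$ shows. On $\mathbb N$ every class is separable, and the equivalence of (a) and (b) is the theorem of SAS.

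**Definition 9.** For $\nu\in\overline{\mathcal P}$, let $\ell:=\inf_{O\ni\nu}\sup_{p\in O\cap\mathcal P}D(p\|q)$, with $O$ open. The *jump* at $\nu$ is $J_q(\nu):=\ell-D(\nu\|q)$ if $\ell<\infty$, and $J_q(\nu):=\infty$ otherwise.

By Lemma 6(i), the jump is well defined and nonnegative.

**Theorem 10.** *For every distribution $q$ we have $\rho\le J_q$ on $\overline{\mathcal P}$. If $\mathcal P$ is separable, there is a single distribution $q^*$ such that*
$$
\rho(\nu)=J_{q^*}(\nu)\qquad\text{for all }\nu\in\overline{\mathcal P}.
$$
*The same equality holds for every distribution $q$ with $q\ge cq^*$ for some $c>0$.*

By lower semicontinuity, $J_q$ vanishes on $\mathcal P$ exactly when $D(\cdot\|q)$ is finite and continuous on $\mathcal P$. Thus Theorem 10 gives the equivalence of (b) and (c).

### 4.3 Optimal Accuracy and Waiting Time

For $p\in\mathcal P$, $\nu\in\overline{\mathcal P}$ and $\delta>0$, define
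$$
\bar D(p\|\nu):=\sup_{n,\Sigma}\frac1nD_\Sigma(p^n\|\nu^n),\qquad \Gamma_\delta(p):=\min_{\nu\in K_\delta}\bar D(p\|\nu),
$$
where $\Sigma$ ranges over partitions of $\mathcal X^n$. For proper $\nu$ we have $\bar D(p\|\nu)=D(p\|\nu)$. When $K_\delta$ is nonempty, the minimum is attained by lower semicontinuity. Since $\bar D(p\|\nu)=0$ only for $\nu=p$,
$$
\Gamma_\delta(p)>0\iff\rho(p)<\delta. \tag{5}
$$
We use the conventions $1/0=\infty$ and $1/\infty=0$.

**Theorem 11.**

(i) *For every class, every code and every weak level-$\eta$ certificate, all $p\in\mathcal P$ and $\delta>0$ satisfy*
$$
p\Big(\inf_tU_t<\rho(p)\Big)\le\eta,\qquad E_pT_\delta\ge\frac{\log(1/\eta)}{\Gamma_\delta(p)}.
$$

(ii) *If $\mathcal P$ is separable, there is one countable mixture $Q^*$ of histogram codes, with a level-$\eta$ certificate for each $\eta$, such that all $p\in\mathcal P$ and $\delta>0$ satisfy*
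$$
p\Big(\limsup_{t\to\infty}U_t\le\rho(p)\Big)=1,\qquad \lim_{\eta\to0}\frac{E_pT_\delta}{\log(1/\eta)}=\frac1{\Gamma_\delta(p)}.
$$

So deceptive members of the class limit the accuracy, while the nearest point of $K_\delta$, inside the class or not, determines the time. Part (i) allows weak certificates. Hence the promise that the redundancy will *stay* small costs nothing in accuracy or in first-order waiting time.

A rule $T$ from Definition 2 has $E_pT\ge\log(1/\eta)/\Gamma_{\delta'}(p)$ for every $\delta'>\delta$. Since $\Gamma_\delta(p)$ is monotone in $\delta$, part (ii) also gives the optimal constant for those rules, for all but countably many $\delta$ at each $p$.

In common situations these quantities need no reference to strings. The following is proved in Appendix B.

**Proposition 12.**

(i) If $\mathcal X=\mathbb N$, then $\Gamma_\delta(p)$ is the minimum of $\sum_xp(x)\log\frac{p(x)}{s(x)}$ over those pointwise limits $s$ of sequences in $\mathcal P$ that have either total mass less than one or $J_{q^*}(s)\ge\delta$.

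(ii) Suppose $\mathcal X$ is Polish and $\sup_{\mathcal P}D(p\|\mu)<\infty$ for some distribution $\mu$. Then all limit points are proper, and $\overline{\mathcal P}$ is the weak closure of $\mathcal P$ with the topology of weak convergence.

(iii) If, in addition, $p\le L\mu$ for a constant $L$ and all $p\in\mathcal P$, then $\rho=J_\mu$.

For instance, a class of uniformly bounded densities on $[0,1]^d$ is d.w.c. iff differential entropy is weakly continuous on it.

## 5. Examples

### 5.1 Applying the Criterion

**Example 13 (The class of all log-concave densities on $\mathbb R^d$ is d.w.c.).** Suppose log-concave densities $f_k$ converge weakly to a density $f$. Cule and Samworth (2010, Proposition 2 and the proof of its part (c)) show that $f_k\to f$ almost everywhere. They also show that $f_k(x)\le e^{b-a\|x\|}$ for some $a>0$, some $b$, and all large $k$.

Let $q$ be standard Gaussian. For bounded $u\ge0$, $|u\log u|$ is at most a constant times $\sqrt u$. Dominated convergence therefore gives $D(f_k\|q)\to D(f\|q)<\infty$. The weak topology is metrizable and coarser than ours, so Theorem 8(c) holds. ∎

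**Example 14 (The budget classes).** Write $b(p)=E_p\log X$. Let $\mathcal P$ be either $\{b\le B\}$ or $\{b=B\}$ on $\mathbb N$. The first class is $\ell_1$-compact, by Markov's inequality and Fatou's lemma.

If $b(\nu)<B$, let $e_k$ be the point mass at $k$, and for large $k$ put
$$
p_k=(1-\epsilon_k)\nu+\epsilon_ke_k,\qquad \epsilon_k=\frac{B-b(\nu)}{\log k-b(\nu)}.
$$
Then $b(p_k)=B$ and $p_k\to\nu$. In both cases, therefore, $\overline{\mathcal P}=\{b\le B\}$.

For $q(x)\propto1/(x\log^2(x+2))$, and with $H$ denoting entropy,
$$
D(p\|q)=b(p)+2E_p\log\log(X+2)-H(p)+\text{const}.
$$
The second term is continuous on $\{b\le B\}$ by uniform integrability, and $H$ is lower semicontinuous. Hence $J_q(\nu)\le B-b(\nu)$.

Conversely, every distribution $q$ has $q(k)\le1/k$ for infinitely many $k$. For such $k$, superadditivity of $u\mapsto u\log u$ gives
$$
D(p_k\|q)\ge(1-\epsilon_k)D(\nu\|q)+\epsilon_k\log k-h(\epsilon_k).
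$$
So $J_q(\nu)\ge B-b(\nu)$ for every $q$. By Theorem 10, $\rho(\nu)=B-b(\nu)$. The claims of Example 1 now follow from Theorems 8 and 11. ∎

### 5.2 The Topology Cannot Be Simplified

Let $\lambda$ be Lebesgue measure on $[0,1]$.

**Example 15 ($\ell_1$ neighborhoods give the wrong answer).** Let $\mathcal H$ consist of the uniform distributions on all Borel sets $E\subseteq[0,1]$ with $\lambda(E)=1/2$. Since $D(\cdot\|\lambda)$ equals $\log2$ throughout $\mathcal H$, this class is d.w.c.

Its weak closure is $\{\nu:\nu\le2\lambda\}$, as one sees by filling a suitable fraction of each short dyadic interval. Proposition 12 gives $\rho(\nu)=\log2-D(\nu\|\lambda)$.

Let $p$ be uniform on $E$, and write $\nu(E)=1-\alpha$. Data processing gives $\rho(\nu)\le h(\alpha)$ and $D(p\|\nu)\ge-\log(1-\alpha)$. Both are equalities when $\nu$ is uniform within $E$ and within $E^c$. Taking $h^{-1}$ with values in $[0,1/2]$, we get
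$$
\Gamma_\delta(p)=-\log\big(1-h^{-1}(\delta)\big),\qquad0<\delta\le\log2.
$$

Now adjoin $\lambda$ to the class. The closure and the formula for $\rho$ are unchanged. Thus $\rho(\lambda)=\log2$, and $\mathcal H\cup\{\lambda\}$ is not d.w.c. Yet no member is deceptive in the $\ell_1$ sense. The source $\lambda$ is at $\ell_1$ distance one from all the others, and the others have $\rho=0$. So the criterion of SAS fails on $[0,1]$, even for densities bounded by two. ∎

**Example 16 (Neither short strings nor sequences suffice).** Let $E_1,E_2,\ldots\subseteq[0,1]$ be independent under $\lambda$, with measures $\epsilon_k\in(0,1/2]$ tending to zero. Let $p_k=\lambda(\cdot\mid E_k)$ and $\mathcal E=\{\lambda,p_1,p_2,\dots\}$. The event $E_k$ isolates $p_k$. We claim that finitely many events in $[0,1]^m$ can isolate $\lambda$ iff $\sum_k\epsilon_k^m<\infty$.

If the sum converges, $\bigcup_{k\ge k_0}E_k^m$ has $\lambda^m$-measure below $1/2$ for large $k_0$. It has $p_k^m$-measure one for all $k\ge k_0$. The remaining $p_k$ are excluded one at a time.

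For the converse, the sets $E_k^m$ are independent under $\lambda^m$, so their centered and normalized indicators are orthonormal. Bessel's inequality gives, for every event $A\subseteq[0,1]^m$,
$$
\sum_k\epsilon_k^m\big(p_k^m(A)-\lambda^m(A)\big)^2\le1.
$$
Sum this over the finitely many events that define a neighborhood of $\lambda$. If $\sum_k\epsilon_k^m=\infty$, that neighborhood must contain infinitely many $p_k$. This proves the claim.

For every $q$ we have $D(p_k\|q)\to\infty$. To see this, delete from each $E_k$ a $\lambda$-null set carrying the singular part of $q$, and apply (1). By Theorem 8, $\mathcal E$ is d.w.c. iff $\lambda$ is isolated, that is, iff $\sum_k\epsilon_k^m<\infty$ for some $m$. Two choices are instructive.

- For $\epsilon_k=\frac12k^{-1/m}$ the class is d.w.c. However, conditions (b) and (c) both fail if neighborhoods use only events on $m$ letters. In particular, the topology of setwise convergence does not suffice.
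- For $\epsilon_k=1/\log(k+7)$ the class is not d.w.c. However, every convergent sequence in $\mathcal E$ is eventually constant, because every subsequence of $(\epsilon_k)$ has a summable subsequence. So sequential continuity cannot replace continuity. ∎

## 6. Proof of Theorem 10

### 6.1 From a Code to a Single Partition

The main step turns an arbitrary good code into one reference distribution and one partition. We average the predictions of the code, as in Yang and Barron (1999) and SAS. We then use the smoothing effect of an integral operator, in the manner of Dunford and Pettis (1940).

**Lemma 17.** Suppose $R(V)<\delta<\infty$. There is a distribution $q_V$ with the following property. For every distribution $q$ with $q\ge cq_V$ for some $c>0$, some partition $\Pi$ satisfies
$$
\sup_{p\in V}D(p\|q\mid\Pi)<\delta.
$$

*Proof.* We may assume $V\ne\emptyset$.

*Step 1: a predictor.* Choose $Q$, $n$ and $a<\delta$ such that $D(p^n\|Q_n)\le na$ on $V$. With $\mu=Q_1$, data processing gives $D(p\|\mu)\le na$. Hence $p^n\ll\mu^n$ and $D(p^n\|\mu^n)\le n^2a$.

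Replace $Q_n$ by its normalized $\mu^n$-absolutely continuous part. This does not increase $D(p^n\|Q_n)$ for $p\in V$. The new measure has jointly measurable conditional $\mu$-densities $g_i(y\mid x_1,\dots,x_{i-1})$. They are ratios of marginal densities, set to one where the denominator is zero or infinite.

For $x\in\mathcal X^n$, let $\kappa_x$ be the distribution with $\mu$-density
$$
g(x,y)=\frac1n\sum_{i=1}^ng_i(y\mid x_1,\dots,x_{i-1}).
$$
The chain rule and convexity give
$$
\int D(p\|\kappa_x)\,p^n(dx)\le a\qquad(p\in V). \tag{6}
$$
Define $q_V=\int\kappa_x\,\mu^n(dx)$, and fix $q\ge cq_V$.

*Step 2: bounded densities.* Choose $0<\epsilon<1/2$ so that
$$
a':=\frac a{1-\epsilon}+\log\frac1{1-\epsilon}\quad\text{satisfies}\quad a'+2\epsilon<\delta.
$$
Let $G_p=\{dp^n/d\mu^n\le M\}$. Since $\mu^n(G_p^c)\le1/M$, inequality (1) provides one $M>1$ with $p^n(G_p)\ge1-\epsilon$ for all $p\in V$.

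Let $\phi_p\le2M$ be the $\mu^n$-density of $p^n(\cdot\mid G_p)$, and put
$$
u_p=\int\kappa_x\,\phi_p(x)\,\mu^n(dx).
$$
By (6) and convexity, $D(p\|u_p)\le a/(1-\epsilon)$. Also $u_p\le Lq$, where $L=2M/c>1$. Therefore
$$
w_p:=\epsilon+(1-\epsilon)\frac{du_p}{dq}
$$
is a $q$-density with values in $[\epsilon,L]$. From $(1-\epsilon)u_p\le w_pq\le Lq$ we obtain
$$
D(p\|w_pq)\le a',\qquad D(p\|q)\le a'+\log L. \tag{7}
$$

*Step 3: one partition for all sources.* The joint law $\mu^n(dx)\kappa_x(dy)$ has density $g(x,y)/\int g(x',y)\,\mu^n(dx')$ with respect to $\mu^n\otimes q_V$. It therefore has a density $f$ with respect to $\mu^n\otimes q$, and
$$
\frac{du_p}{dq}(y)=\int f(x,y)\,\phi_p(x)\,\mu^n(dx).
$$
Given $\zeta>0$, approximate $f$ within $\zeta$ in $L^1(\mu^n\otimes q)$ by a finite linear combination of indicators of measurable rectangles. Let $\Pi$ be the partition generated by their $y$-sides. It does not depend on $p$.

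Since $\phi_p\le2M$, each $w_p$ is within $2M\zeta$ in $L^1(q)$ of a function constant on the cells of $\Pi$. Conditional expectation is a contraction, so $\bar w_p:=E_q[w_p\mid\Pi]$ satisfies
$$
\int|w_p-\bar w_p|\,dq\le4M\zeta.
$$

Let $S_p=\{w_p-\bar w_p>\epsilon^2\}$. Then $q(S_p)\le4M\zeta/\epsilon^2$. By (1) and (7), $\sup_{p\in V}p(S_p)\to0$ as $\zeta\to0$. Fix $\zeta$ so that $p(S_p)\log(L/\epsilon)\le\epsilon$ for all $p\in V$.

The function $\log(w_p/\bar w_p)$ is at most $\epsilon$ outside $S_p$ and at most $\log(L/\epsilon)$ on $S_p$. The distribution $\bar w_pq$ has the form $q_\theta$. So (3) and (7) yield
$$
D(p\|q\mid\Pi)\le D(p\|\bar w_pq)=D(p\|w_pq)+E_p\log\frac{w_p}{\bar w_p}\le a'+2\epsilon<\delta.\qquad∎
$$

Lemmas 4 and 17 together show that $R(V)=\inf_{q,\Pi}\sup_{p\in V}D(p\|q\mid\Pi)$ on every alphabet.

### 6.2 Every Jump Bounds the Local Redundancy

Suppose $J_q(\nu)<\delta'<\delta$. Then $D(p\|q)\le D(\nu\|q)+\delta'$ for all $p\in\mathcal P$ near $\nu$. Choose $\Pi$ with
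$$
D_\Pi(\nu\|q)>D(\nu\|q)-(\delta-\delta').
$$
By lower semicontinuity, $D_\Pi(p\|q)$ exceeds the same right side for $p$ near $\nu$. Hence $D(p\|q\mid\Pi)<\delta$ for all members of $\mathcal P$ in a neighborhood of $\nu$. Lemma 4 gives $\rho(\nu)\le\delta$. Thus $\rho\le J_q$.

### 6.3 One Reference Distribution Attains the Bound

Let $\mathcal P$ be separable. Like SAS, we pass to a countable cover and mix over it.

For each positive rational $\delta$, the open sets $O$ with $R(O\cap\mathcal P)<\delta$ cover $\{\rho<\delta\}$, which consists of proper points. By Lemma 6(ii), there is a sequence of pairs $(O_j,\delta_j)$, $j\ge1$, with $O_j$ open and $R(O_j\cap\mathcal P)<\delta_j$, such that
$$
\{\rho<\delta\}=\bigcup_{j:\,\delta_j=\delta}O_j\qquad\text{for every positive rational }\delta. \tag{8}
$$
Empty sets are allowed. Put $q^*=\sum_j2^{-j}q_{O_j\cap\mathcal P}$.

If $q\ge cq^*$, Lemma 17 gives partitions $\Pi_j$ with
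$$
\sup_{p\in O_j\cap\mathcal P}D(p\|q\mid\Pi_j)<\delta_j. \tag{9}
$$
All members of $O_j\cap\mathcal P$, and hence all $\nu\in O_j$, vanish on the $q$-null cells of $\Pi_j$. On such probability vectors $D_{\Pi_j}(\cdot\|q)$ is bounded and continuous. For $\nu\in O_j$, the quantity $\ell$ of Definition 9 is therefore finite, and
$$
\ell\le D_{\Pi_j}(\nu\|q)+\delta_j\le D(\nu\|q)+\delta_j.
$$
So $J_q\le\delta_j$ on $O_j$. By (8), $J_q\le\rho$. This proves Theorem 10. ∎

## 7. Necessity Parts of Theorems 8 and 11

Fix a code $Q$ and a weak level-$\eta$ certificate for it.

**Lemma 18.** If $0<a<\rho(\nu)$ and $n\ge1$, then $\nu$ lies in the closure of
$$
Z_{a,n}:=\{\tilde p\in\mathcal P:\tilde p(T_a\le n)\le\eta\}.
$$

*Proof.* Let $V$ be the set of $\tilde p\in\mathcal P$ with $D_t(\tilde p\|Q)\le ta$ for some $t\le n$. Let the code $Q'$ choose $t$ uniformly from $\{1,\dots,n\}$ and then generate independent blocks with law $Q_t$. For $\tilde p\in V$ and all $m$,
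$$
D_m(\tilde p\|Q')\le\log n+(m+n)a.
$$
Hence $R(V)\le a<\rho(\nu)$, so every neighborhood of $\nu$ contains some $\tilde p\in\mathcal P\setminus V$.

For such a source, on the event $\{T_a\le n\}$ we have $U_t<a<D_t(\tilde p\|Q)/t$ at $t=T_a$. The certificate fails on this event, so $\tilde p\in Z_{a,n}$. ∎

### 7.1 The Bound on Accuracy

Apply Lemma 18 with $\nu=p\in\mathcal P$. The probability of $\{T_a\le n\}$ is a continuous function of the source. Hence $p(T_a\le n)\le\eta$ whenever $0<a<\rho(p)$. Letting $n\to\infty$ and $a\uparrow\rho(p)$ proves the first assertion of Theorem 11(i).

### 7.2 The Bound on Waiting Time

We may assume $E_pT_\delta<\infty$ and $K_\delta\ne\emptyset$. Fix $\nu\in K_\delta$. Because $\nu$ need not be countably additive, we use repetition in place of the usual likelihood ratio argument.

Let $\eta<\beta<1$ and $s>E_pT_\delta$. Choose $n$ with $p(T_\delta\le n)>\beta$. As $a\uparrow\delta$, the time $T_a$ eventually equals $T_\delta$ on each sample path. By bounded convergence, some $a\in(0,\delta)$ satisfies
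$$
p(T_a\le n)>\beta,\qquad E_p\min(T_a,n)<s.
$$

Divide the observations into successive rounds. In each round, run the certificate afresh for $\min(T_a,n)$ steps, and call the round a success if $T_a\le n$. Under any i.i.d. source the rounds are i.i.d.

Put $N_k=\lceil ks\rceil$. Let $A_k\subseteq\mathcal X^{N_k}$ be the event that the first $k$ rounds finish by time $N_k$ and include at least $\beta k$ successes. The law of large numbers gives $p^{N_k}(A_k)\to1$.

For $\tilde p\in Z_{a,n}$, the Chernoff bound gives
$$
\tilde p^{N_k}(A_k)\le e^{-kI},\qquad I:=\beta\log\frac\beta\eta+(1-\beta)\log\frac{1-\beta}{1-\eta}.
$$
By Lemma 18, the same bound holds for $\nu^{N_k}(A_k)$. Then (1) yields
$$
N_k\,\bar D(p\|\nu)\ge p^{N_k}(A_k)\,kI-\log2.
$$
Letting $k\to\infty$ gives $s\bar D(p\|\nu)\ge I$. Now let $\beta\uparrow1$ and $s\downarrow E_pT_\delta$, and minimize over $\nu$. This proves Theorem 11(i). ∎

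### 7.3 Condition (a) Implies Condition (b)

Let $\mathcal P$ be d.w.c. with code $Q$. For each $\delta>0$, the rule with $\eta=1/2$ gives a certificate with $\inf_tU_t=\delta$ almost surely. By Section 7.1, $\rho\le\delta$ on $\mathcal P$. Hence no member is deceptive.

For separability, let $V_N=\{p\in\mathcal P:r_N(p,Q)\le\delta\}$. These sets cover $\mathcal P$, since the rule would fail almost surely under a source outside all of them. Also $R(V_N)<2\delta$. By Lemma 17, equation (3) and Pinsker's inequality, $V_N$ lies within $\ell_1$ distance $2\sqrt\delta$ of a finite-dimensional set $\{q_\theta\}$. Taking all $N$ and a sequence $\delta\to0$ shows that $\mathcal P$ is separable. ∎

## 8. Sufficiency Parts of Theorems 8 and 11

Let $\mathcal P$ be separable. We first construct the code, then choose countably many tests against the sets $K_\delta$, and finally combine the tests into a certificate.

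### 8.1 Construction of the Code $Q^*$

Take $q^*$ from Section 6.3, with the partitions $\Pi_j$ of (9) for $q=q^*$. Define
$$
Q^*:=\sum_{j\ge1}2^{-j}Q^{q^*,\Pi_j}.
$$
By Lemma 4, every $p\in O_j\cap\mathcal P$ satisfies
$$
D_n(p\|Q^*)\le n\delta_j+|\Pi_j|\log(n+1)+j\log2.
$$
Let $\delta'>0$ be rational, and let $F\subseteq\overline{\mathcal P}$ be compact and disjoint from $K_{\delta'}$. By (8), finitely many $O_j$ with $\delta_j=\delta'$ cover $F$. Therefore
$$
\lim_{t\to\infty}\ \sup_{p\in F\cap\mathcal P}r_t(p,Q^*)\le\delta'. \tag{10}
$$

### 8.2 Countably Many Tests

Let $\delta'$ and $\gamma$ be positive rationals. A *$(\delta',\gamma)$-test* consists of a partition $\Sigma$ of some $\mathcal X^n$ and a relatively open set $W$ of probability vectors on $\Sigma$, such that
$$
D(\theta\,\|\,\nu^n|_\Sigma)>n\gamma\qquad\text{for all }\theta\in\overline W,\ \nu\in K_{\delta'}. \tag{11}
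$$
The test *accepts* $p$ if $p^n|_\Sigma\in W$.

**Lemma 19.** If $\gamma$ is rational and $0<\gamma<\Gamma_\delta(p)$, then $p$ is accepted by a $(\delta',\gamma)$-test with $\delta'<\delta$.

*Proof.* Consider the open sets $\{\rho<\delta'\}$, for rational $\delta'\in(0,\delta)$, and the open sets $\{\nu:D_\Sigma(p^n\|\nu^n)>n\gamma\}$, for all $n$ and $\Sigma$. The first kind cover the complement of $K_\delta$, and the second kind cover $K_\delta$.

Take a finite subcover of $\overline{\mathcal P}$ that contains sets of both kinds. Let $\delta'$ be the largest rational used, and let $\Sigma^{(i)}$, on $\mathcal X^{m_i}$, be the partitions used.

Let $n$ be a common multiple of the $m_i$. Let $\Sigma$ refine the $(n/m_i)$-fold product of each $\Sigma^{(i)}$. By (4) and data processing,
$$
\frac1nD_\Sigma(p^n\|\nu^n)\ge\max_i\frac1{m_i}D_{\Sigma^{(i)}}(p^{m_i}\|\nu^{m_i})>\gamma\qquad(\nu\in K_{\delta'}).
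$$

The vectors $\theta$ with $D(\theta\,\|\,\nu^n|_\Sigma)\le n\gamma$ for some $\nu\in K_{\delta'}$ form a compact set, since this set is the projection of a closed subset of a compact space. It does not contain $p^n|_\Sigma$. Take $W$ to be a sufficiently small ball around $p^n|_\Sigma$. ∎

Each test accepts an open set of sources. By Lemma 6(ii), for each pair $(\delta',\gamma)$ we can retain countably many tests that together accept the same members of $\mathcal P$ as all $(\delta',\gamma)$-tests do. List the partitions of all retained tests as $\Sigma_1,\Sigma_2,\dots$, with block lengths $n_1,n_2,\dots$. Pad the list with trivial partitions if necessary. None of these choices depends on $\eta$.

### 8.3 Description of the Certificate

At time $t$, consider each $j$ with $\max(j,n_j)\le t$. Form $m_{j,t}=\lfloor t/n_j\rfloor$ consecutive disjoint blocks of length $n_j$, and let $\hat\theta_{j,t}$ be the empirical distribution of their $\Sigma_j$-cells.

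Let $C_t$ be the set of $\tilde p\in\mathcal P$ that satisfy, for every such $j$,
$$
m_{j,t}\,D\big(\hat\theta_{j,t}\,\big\|\,\tilde p^{\,n_j}|_{\Sigma_j}\big)\le\log\frac1\eta+(|\Sigma_j|+3)\log(t+1). \tag{12}
$$
Define
$$
U_t:=\sup_{\tilde p\in C_t}r_t(\tilde p,Q^*).
$$
This is a function of finitely many cell counts, so it is measurable. By (2), for each $p\in\mathcal P$,
$$
p(\exists t:\ p\notin C_t)\le\sum_{t\ge1}\frac{t\,\eta}{(t+1)^3}<\eta.
$$
Thus $(U_t)$ is a level-$\eta$ certificate for $Q^*$.

### 8.4 Accuracy and Waiting Time

Fix $p\in\mathcal P$ and $\delta>\rho(p)$. By (5), we can choose a rational $\gamma$ with $0<\gamma<\Gamma_\delta(p)$. By Lemma 19, some retained $(\delta',\gamma)$-test $(\Sigma_j,W)$ with $\delta'<\delta$ accepts $p$. Put
$$
F=\big\{\nu\in\overline{\mathcal P}:\ D(\theta\,\|\,\nu^{n_j}|_{\Sigma_j})\le n_j\gamma\ \text{ for some }\theta\in\overline W\big\}.
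$$
This set is compact, by the projection argument used above. By (11), it is disjoint from $K_{\delta'}$. So (10) gives a $t_0\ge\max(j,n_j)$, independent of $\eta$, such that
$$
\sup_{\tilde p\in F\cap\mathcal P}r_t(\tilde p,Q^*)<\delta\qquad(t\ge t_0).
$$

Let $t_\eta\ge t_0$ be the least integer such that, for all $t\ge t_\eta$, the right side of (12) is at most $(t-n_j)\gamma$. Then
$$
t_\eta=(1+o(1))\frac{\log(1/\eta)}\gamma\qquad(\eta\to0).
$$

Suppose $t\ge t_\eta$ and $\hat\theta_{j,t}\in W$. Since $t-n_j\le m_{j,t}n_j$, inequality (12) forces $C_t\subseteq F$, and hence $U_t<\delta$.

By Hoeffding's inequality, $p(\hat\theta_{j,t}\notin W)$ decays exponentially in $t$, with constants independent of $\eta$. The Borel–Cantelli lemma shows that, almost surely, $U_t<\delta$ for all large $t$. Letting $\delta\downarrow\rho(p)$ proves the first assertion of Theorem 11(ii). That assertion is trivial if $\rho(p)=\infty$.

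Furthermore,
$$
E_pT_\delta\le t_\eta+\sum_{t\ge t_\eta}p(\hat\theta_{j,t}\notin W)=t_\eta+O(1).
$$
Let $\eta\to0$ and then $\gamma\uparrow\Gamma_\delta(p)$. Together with part (i), this gives the stated limit. If $\delta\le\rho(p)$, then $\Gamma_\delta(p)=0$, and part (i) gives $E_pT_\delta=\infty$. Theorem 11 is proved.

Finally, under condition (b) of Theorem 8 we have $\rho=0$ on $\mathcal P$. Then every $T_\delta$ is almost surely finite under every member, so $\mathcal P$ is d.w.c. by the remarks after Definition 3. This completes the proof of Theorem 8. ∎

## Appendix A. Basic Properties of Limit Points

We prove Lemma 6.

(i) By (1), for $p\in V$ and $q^n(A)<1$,
$$
p^n(A)\le\frac{nC+\log2}{\log(1/q^n(A))}.
$$
This bound passes to $\nu^n$. Hence $\nu^n(A_k)\to0$ whenever $A_k\downarrow\emptyset$, so $\nu^n$ is countably additive. By (4), it agrees with $(\nu^1)^n$ on rectangles, and therefore everywhere. Lower semicontinuity gives $D(\nu\|q)\le C$.

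(ii) A mixture $\mu$ of a dense sequence in $\mathcal P$ dominates $\mathcal P$, and hence every proper limit point. Integrals of bounded measurable functions are continuous in our topology, being uniform limits of integrals of simple functions. So a proper limit point lies in the closure of $\mathcal P$ for the weak topology of the Banach space $L^1(\mu)$.

By the Hahn–Banach theorem, it lies in the norm-closed linear span of $\mathcal P$, which is separable. The proper limit points thus form a separable metric space under $\|\cdot\|_1$, and every subset of it is Lindelöf. Open subsets of $\overline{\mathcal P}$ meet this space in $\ell_1$-open sets, which gives the claim. ∎

## Appendix B. Countable Alphabets and Bounded Divergence

We prove Proposition 12.

(i) For $\nu\in\overline{\mathcal P}$, put $s(x)=\nu^1(\{x\})$. By compactness, the functions $s$ so obtained are exactly the pointwise limits of sequences in $\mathcal P$. Finite additivity and (4) give $\nu^n\ge s^n$. It follows that $\nu$ is proper iff $s$ has mass one. The log-sum inequality also gives
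$$
\bar D(p\|\nu)\le\sum_xp(x)\log\frac{p(x)}{s(x)}.
$$

For the reverse inequality, use the partition into $\{1\},\dots,\{m\}$ and the tail. The tail contributes at least $p(X>m)\log p(X>m)$, which tends to zero. Finally, improper points have $\rho=\infty$, and proper points have $\rho=J_{q^*}$.

(ii) By Lemma 6(i), all limit points are proper. The inclusion of $\overline{\mathcal P}$ into the distributions with the weak topology is a continuous injection from a compact space into a Hausdorff space. It is therefore a homeomorphism onto a closed set, in which $\mathcal P$ is dense.

(iii) The class is separable, and every limit point satisfies $\nu\le L\mu$. Let $q=(q^*+\mu)/2$, and let $f\ge1/2$ be the density of its $\mu$-absolutely continuous part. Then $\log f\in L^1(\mu)$, and
$$
D(\nu\|\mu)-D(\nu\|q)=\int\log f\,d\nu.
$$
Approximating $\log f$ by simple functions in $L^1(\mu)$ shows that the right side is continuous on $\{\nu\le L\mu\}$. Hence $J_\mu=J_q$, which equals $\rho$ by Theorem 10. ∎
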